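# A short construction of moduli of semistable sheaves on projective stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Nironi's theorem on boundedness, openness and projective moduli of semistable sheaves on a projective Deligne–Mumford stack, in every characteristic. We assume no boundedness theorem for semistable sheaves and no Le Potier–Simpson estimate, even on schemes. The main new step is a sharp bound for the number of sections of a sheaf on $\mathbb P^n$, proved by one elementary modification and convexity.

## 1. Introduction

### 1.1. The theorem

All schemes are noetherian, and $k$ always denotes an algebraically closed field. Polynomials are ordered by their values at $t\gg0$.

Let $\mathcal X$ be a separated tame Deligne–Mumford stack of finite type over a scheme $S$, with coarse space $\pi\colon\mathcal X\to X$. Assume that $\rho\colon X\to S$ is projective, with a relatively very ample $\mathcal O(1)$. Let $\mathcal E$ be a *generating sheaf*: a vector bundle on $\mathcal X$ such that, with
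$$\Phi(F)=\pi_*\mathcal Hom(\mathcal E,F),$$
the map $\pi^*\Phi(F)\otimes\mathcal E\to F$ is onto for every quasi-coherent $F$. The map $\pi$ is a homeomorphism, and $\pi_*$ is exact and preserves coherence. These hypotheses are stable under base change [AV, §2.3], [OS, §5].

For a coherent sheaf $F$ of dimension $d$ on a geometric fibre, write
$$P_F(t)=\chi(\Phi(F)(t))=r\binom{t+d}{d}+r\mu\binom{t+d-1}{d-1}+\cdots .$$
This defines the multiplicity $r$ and, for $d\ge1$, the slope $\mu$. Conditions on slopes are void when $d=0$.

The sheaf $F$ is *semistable* (*stable*) if it is pure and $P_{F'}/r'\le P_F/r$ (respectively $<$) for all $0\ne F'\subsetneq F$. In families this is tested on geometric fibres. We call $F$ *$m$-regular* if $\Phi(F)$ is.

Fix a Hilbert polynomial $P\neq0$. Let $\mathcal M^s\subset\mathcal M^{ss}$ be the stacks of stable and semistable sheaves with polynomial $P$.

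**Theorem 1** (Nironi [Ni, §§2, 4–6]).

**(a)** *For any $c$, the pure sheaves on geometric fibres with polynomial $P$, all of whose nonzero subsheaves have slope $\le c$, form a bounded family. In particular the semistable ones do.*

**(b)** *The stack of coherent sheaves on $\mathcal X/S$ is algebraic and locally of finite type, with a smooth atlas of open subschemes of Quot schemes. Semistability and stability are open conditions.*

**(c)** *Let $m$ be such that all semistable sheaves with polynomial $P$ are $m$-regular, and let $V$ be free of rank $P(m)$. Then*
$$R=\operatorname{Quot}_{\mathcal X/S}(V\otimes\mathcal E\otimes\pi^*\mathcal O(-m),P)$$
*is projective over $S$. It has open subschemes $\mathcal Q^s\subset\mathcal Q$ with $\mathcal M^{ss}=[\mathcal Q/\mathrm{GL}(V)]$ and $\mathcal M^{s}=[\mathcal Q^s/\mathrm{GL}(V)]$.*

**(d)** *Let $S=\operatorname{Spec}k$ and $l\gg m\gg0$. Let $L_l$ be the line bundle on $R$ with fibres $\det H^0(\Phi(F)(l))$.*

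1. *$\mathcal Q$ and $\mathcal Q^s$ are the semistable and stable loci for $\mathrm{SL}(V)$ acting on $(R,L_l)$. The quotient $\mathbf M=\mathcal Q/\!/\mathrm{SL}(V)$ is projective, and a power of $L_l$ descends to an ample bundle on it.*
2. *The closed orbits in $\mathcal Q$ are those of polystable sheaves, and $\mathbf M(k)$ is the set of S-equivalence classes.*
3. *$\mathcal M^s$ is a $\mathbb G_m$-gerbe over an open subscheme $\mathbf M^s\subset\mathbf M$.*
4. *The map $\psi\colon\mathcal M^{ss}\to\mathbf M$ is an adequate moduli space, and a good one in characteristic zero. It satisfies $\psi_*\mathcal O=\mathcal O$ and is universal for maps to algebraic spaces.*

In [Ni], $S$ is of finite type over a field, and (d)(1) is proved for the closure of $\mathcal Q$ rather than for all of $R$. Two side assertions of [Ni] need qualification; see §7.

### 1.2. Previous proofs

Nironi adapts Simpson's construction [Si], [HL], and Sun [Su] gives a variant. The stack can be eliminated by a known Morita equivalence [AC, §2], but this leaves the four main steps of the construction on schemes.

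1. **Boundedness.** This is due to Maruyama, Le Potier and Simpson in characteristic zero, and to Langer [L1] in general. The simplest proof I know is Langer's later one [L3]. It proves Bogomolov's inequality on $\mathbb P^n$ using pencils, changes of polarization and the Hodge index theorem. It then derives a restriction theorem and invokes a reduction of Maruyama.
2. **The Le Potier–Simpson estimate for $h^0$.** In characteristic zero this uses the Grauert–Mülich theorem. Langer's version in all characteristics [L2] uses Bogomolov's inequality.
3. **Le Potier's criterion** for semistability in terms of $h^0$ [HL, 4.4.1]. This uses steps 1 and 2 and Grothendieck's boundedness lemma.
4. **Properness.** This uses a lemma on limits of pure sheaves [HL, 4.4.2], which [Ni] extends by duality on stacks. The construction of Álvarez-Cónsul and King [AK] uses Langton's theorem instead.

### 1.3. What is new

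We replace these four steps by two elementary statements about $\mathbb P^n$.

For $n\ge1$, put $b_n(x)=\binom{x+n}{n}$ for $x\ge-1$ and $b_n(x)=0$ for $x\le-1$. Put $b_0=1$. For a torsion-free sheaf $G$ of rank $r$, let $\mu_1(G)\ge\dots\ge\mu_r(G)$ be its Harder–Narasimhan slopes, each repeated according to the rank of its factor.

**Theorem 2.** *Every torsion-free sheaf $G$ on $\mathbb P^n_k$, $n\ge1$, satisfies*
$$h^0(G)\le\sum_i b_n(\mu_i(G)).$$

**Theorem 3.** *Fix $C\in\mathbb R$ and $P\in\mathbb Q[t]$ with leading term $rt^n/n!$, where $r\geq 1$ and $n\ge0$ are integers. There is an integer $m_0$, depending only on $P$ and $C$, with the following property. Let $G$ be torsion-free of rank $r$ on $\mathbb P^n_k$, with $\mu_{\max}(G)\le C$.*

1. *If $P_G=P$, then $G$ is $m_0$-regular.*
2. *If $P_G<P$, then $h^0(G(m))<P(m)$ for all $m\ge m_0$.*

Theorem 2 is an equality for sums of line bundles. It improves Langer's bound $r\binom{\mu_{\max}+f(r)+n}{n}$, where $f(r)=\sum_{i=2}^r1/i$ [L2]. For $n=2$ it follows from a theorem of Coskun, Huizenga and Raha [CHR], which is sharper at non-integral slopes. For $n\ge3$ it is, to my knowledge, new.

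Theorem 3(1) is Langer's boundedness theorem on $\mathbb P^n$, with a new proof. Theorem 3(2) is uniform over an *unbounded* family. This is what makes steps 3 and 4 unnecessary. We use no Bogomolov inequality, Grauert–Mülich theorem, Kleiman criterion, Grothendieck lemma, duality or valuative criterion.

Several ingredients are borrowed. The elementary modification in §2, with the bounds on its slopes, appears in the restriction theorems of Bogomolov and Langer [L1], [L3]. There it is used to estimate the discriminant rather than $h^0$. The last step of §3 adapts Mumford's regularity argument [Mu, Lecture 14]. The projection in §4 is due to Le Potier and Simpson, and the GIT set-up is Simpson's.

### 1.4. Standard facts used

**(F1)** Torsion-free sheaves on $\mathbb P^n$ have Harder–Narasimhan filtrations for the slope. If $\mu_{\min}(G)>\mu_{\max}(G')$, then $\operatorname{Hom}(G,G')=0$. Vector bundles on $\mathbb P^1$ split. See [HL, Ch. 1].

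**(F2)** A sheaf $G$ is $m$-regular if $H^q(G(m-q))=0$ for all $q>0$. Then for every $j\ge m$, it is $j$-regular, $G(j)$ is globally generated, and $H^0(G(j))\otimes H^0(\mathcal O(1))\to H^0(G(j+1))$ is onto [Mu, Lecture 14].

**(F3)** For projective morphisms of schemes we use Serre vanishing, cohomology and base change, and flattening stratifications. In particular, the Hilbert polynomial of the fibres of a coherent sheaf takes finitely many values and is upper semicontinuous. Quot schemes are projective. Over a field, $M\mapsto H^0(M(l))$ embeds them in Grassmannians for $l\gg0$. See [Nt].

The facts needed from GIT are stated in §6.

## 2. Proof of Theorem 2

For $n\ge1$ the function $b_n$ is nondecreasing and convex, and
$$b_n(x)-b_n(x-1)=b_{n-1}(x)\qquad(x\ge0).\tag{1}$$
A sheaf $G$ of rank $r$ on $\mathbb P^n$ has
$$P_G(t)=r\,b_n(t)+\deg(G)\,b_{n-1}(t)+O(t^{n-2}).\tag{2}$$

Let $G\ne0$ be torsion-free. Embed it in some $\mathcal O(j)^{r}$, and choose a hyperplane $H$ containing no associated point of the cokernel. Then $G_H=G|_H$ embeds in $\mathcal O_H(j)^r$, so it is torsion-free on $H$. Its Hilbert polynomial is
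$$\Delta P_G(t):=P_G(t)-P_G(t-1).$$
So $G_H$ has rank $r$ and, if $n\ge2$, the same degree as $G$.

For $n\ge2$, let $\overline G$ be the last Harder–Narasimhan quotient of $G_H$. It is slope semistable on $H$, of rank $s\ge1$ and slope $\nu=\mu_{\min}(G_H)\le\mu(G)$. Define $G'$ by
$$0\to G'\to G\to\overline G\to0 .\tag{3}$$
Then $G(-1)\subset G'\subset G$, and $\deg G'=\deg G-s$ by (2).

*Proof of Theorem 2.* For $n=1$ the sheaf splits and equality holds, so let $n\geq2$. Since $h^0$ is subadditive, it suffices to treat a slope semistable $G$, say of rank $r$ and slope $\mu$. If $\mu<0$ there are no sections. So let $\mu\ge0$, and induct on $(n,r,\deg G)$ in lexicographic order.

Form the sequence (3). The theorem holds for $\overline G$, which lives on $\mathbb P^{n-1}$. It also holds for $G'$: either $G'$ is slope semistable of smaller degree, or its Harder–Narasimhan factors have smaller rank.

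The inclusion $G'\subset G$ gives $\mu_{\max}(G')\le\mu$. The semistable sheaf $G(-1)$ maps nontrivially to every nonzero torsion-free quotient of $G'$, so $\mu_{\min}(G')\ge\mu-1$. Hence
$$\mu_i(G')=\mu-t_i,\qquad 0\le t_i\le1,\qquad\sum_i t_i=s.$$
Convexity and (1) give $b_n(\mu-t_i)\le b_n(\mu)-t_i\,b_{n-1}(\mu)$. Since $\nu\le\mu$, we obtain
$$h^0(G)\le h^0(G')+h^0(\overline G)\le r\,b_n(\mu)-s\,b_{n-1}(\mu)+s\,b_{n-1}(\nu)\le r\,b_n(\mu).\qquad\blacksquare$$

## 3. Proof of Theorem 3

We induct on $n$. For $n=0$ we have $P_G=P=r$, and there is nothing to prove. For $n\ge1$ it suffices to find $m_0$ with the following property.

> If $P_G\le P$, and $h^0(G(m))\ge P(m)$ for a single $m\ge m_0$, then $P_G=P$ and $G$ is $m_0$-regular.

Part (2) is then immediate. Part (1) follows by taking $m$ large in terms of $G$.

Write $P=r\,b_n+e\,b_{n-1}+O(t^{n-2})$. Enlarge $C$ to an integer $\ge e/r$ and twist by $\mathcal O(-C)$. This reduces us to $C=0$ and $e\le0$.

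Assume that $P_G\le P$, so that $\deg G\le e$, and that $h^0(G(m))\ge P(m)$. Choose $H$ as in §2. All constants below depend only on $P$.

**Step 1. There are $m_1$ and $C'$ such that $m\ge m_1$ implies $\mu_{\max}(G_H)\le C'$.**

This is void for $n=1$. For $n\ge2$, form the sequence (3). The slopes $\mu_i(G')$ are $\le0$, and their sum is at most $e-s$. Increase them to numbers $x_i\le0$ with sum exactly $e-s$. Then each $x_i$ lies in $[e-r,0]$.

Uniformly for $x$ in this interval,
$$b_n(m+x)=b_n(m)+x\,b_{n-1}(m)+O(m^{n-2}).$$
Apply Theorem 2 to $G'(m)$ and $\overline G(m)$. For a constant $K\ge0$, and $m$ larger than a constant, we get
$$\begin{aligned}
P(m)\le h^0(G(m))&\le\sum_i b_n(m+x_i)+s\,b_{n-1}(m+\nu)\\
&\le P(m)+Km^{n-2}-s\big(b_{n-1}(m)-b_{n-1}(m+\nu)\big).
\end{aligned}$$
Hence $b_{n-1}(m)-b_{n-1}(m+\nu)\le Km^{n-2}$.

Fix $\lambda>(n-2)!\,K$. As $m\to\infty$,
$$b_{n-1}(m)-b_{n-1}(m-\lambda)\sim\frac{\lambda\, m^{n-2}}{(n-2)!}.$$
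Since $b_{n-1}$ is nondecreasing, there is a constant $m_1$ such that $m\ge m_1$ forces $\nu>-\lambda$. All $r$ slopes of $G_H$ then exceed $-\lambda$, and their sum is $\deg G\le0$. So $C'=r\lambda$ works.

**Step 2. Choice of $m_0$.**

The polynomial $P-P_G$ is zero or has positive leading coefficient. So the same holds for its first difference, and $P_{G_H}\le\Delta P$. Let $m_2\ge\max(m_1,0)$ be a constant for which the theorem holds on $\mathbb P^{n-1}$ with the data $(\Delta P,C')$.

Choose an integer $D>0$ with $DP\in\mathbb Z[t]$. Put $K'=|r\,b_n(m_2)-P(m_2)|$, and fix an integer
$$m_0>m_2+DK'.$$
Suppose now that $m\ge m_0$, and put $\delta(j)=h^0(G(j))-P(j)$. For $j\ge m_2$, the restriction sequence and the induction hypothesis give
$$\delta(j)-\delta(j-1)\ \le\ h^0(G_H(j))-\Delta P(j)\ \le\ 0.\tag{4}$$
Thus $\delta(m_0)\ge\delta(m)\ge0$. On the other hand $\delta(m_2)\le K'$, by Theorem 2.

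Each strict drop of $\delta$ is at least $1/D$, so $\delta$ cannot drop at every step from $m_2$ to $m_0$. Hence for some $j$ with $m_2<j\le m_0$, both inequalities in (4) are equalities.

**Step 3. Conclusion.**

By induction, the second equality implies that $P_{G_H}=\Delta P$ and that $G_H$ is $m_2$-regular. The first says that $H^0(G(i))\to H^0(G_H(i))$ is onto for $i=j$. By (F2), it is then onto for all $i\ge j$.

It follows that
$$H^q(G(i))\to H^q(G(i+1))$$
is injective for all $q\ge1$ and $i\ge j-q$. For $q=1$ this comes from the surjectivity just proved, and for $q\ge2$ from the regularity of $G_H$. By Serre vanishing, $G$ is $j$-regular, hence $m_0$-regular.

Finally, $P_G-P$ is a constant because $\Delta P_G=\Delta P$. This constant is $\le0$ by hypothesis, and it equals $\delta(m)\ge0$ by regularity. So $P_G=P$. $\blacksquare$

## 4. From the stack to projective space

Let $\mathcal A=\pi_*\mathcal End(\mathcal E)$. It is a coherent $\mathcal O_X$-algebra, and $\Phi(F)$ is a right $\mathcal A$-module. We recall the proof of the Morita equivalence (compare [AC, §2]).

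**Lemma 4.** *The functor $\Phi$ is an equivalence from quasi-coherent sheaves on $\mathcal X$ to quasi-coherent right $\mathcal A$-modules, compatible with base change. A sheaf $F$ is coherent, or flat over the base, if and only if $\Phi(F)$ is. On a geometric fibre, $F$ is pure of dimension $d$ if and only if $\Phi(F)$ is so as an $\mathcal O_X$-module.*

*Proof.* The functor $\Phi$ is exact. Its left adjoint $\Psi(M)=\pi^*M\otimes_{\pi^*\mathcal A}\mathcal E$ is right exact. Both preserve coherence and direct sums.

Over an affine open of $X$, every module has a presentation by sums of copies of $\mathcal A$. Likewise every sheaf has a presentation by sums of copies of $\mathcal E$, because $\mathcal E$ is generating. The unit is an isomorphism on $\mathcal A$ and the counit is an isomorphism on $\mathcal E$. So both are always isomorphisms.

For a quasi-coherent $\mathcal O_X$-module $N$, a local free presentation gives in the same way
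$$\Phi(F)\otimes N\cong\Phi(F\otimes\pi^*N).$$
Working affine-locally and taking $N$ to be an algebra gives compatibility with base change. Taking $N$ pulled back from the base gives the assertion on flatness, since $\Phi$ is exact and faithful.

The equivalence is local on $X$, so $\operatorname{Supp}\Phi(F)=\pi(\operatorname{Supp}F)$. Thus it preserves dimension. The largest $\mathcal O_X$-submodule of $\Phi(F)$ of dimension $<d$ is stable under $\mathcal A$, which gives the assertion on purity. $\blacksquare$

From now on, *module* means coherent right $\mathcal A$-module, and *submodule* means $\mathcal A$-submodule. By Lemma 4 it suffices to prove Theorem 1 for modules, with $\mathcal A(-m)$ in place of $\mathcal E\otimes\pi^*\mathcal O(-m)$. The rest of the proof works for any coherent $\mathcal O_X$-algebra.

Fix $a\ge1$ such that $\mathcal A(a)$ is globally generated on every geometric fibre.

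**Lemma 5.** *Let $M$ be a pure $d$-dimensional module of multiplicity $r$ on a geometric fibre. Suppose its nonzero submodules have slope $\le c$. Then there is a torsion-free sheaf $G$ of rank $r$ on $\mathbb P^d_k$ with $\mu_{\max}(G)\le c+ra$ and*
$$H^q(G(j))\cong H^q(M(j))\quad\text{for all }q,j.$$

*Proof.* Embed the fibre in a projective space by $\mathcal O(1)$, and let $Z$ be the scheme-theoretic support of $M$. Choose linear forms $x_0,\dots,x_d$ with no common zero on $Z$. They define a finite map $f\colon Z\to\mathbb P^d$ with $f^*\mathcal O(1)=\mathcal O(1)$. The sheaf $G=f_*M$ has the required cohomology, and it is torsion-free because $M$ is pure.

Let $d\ge1$. Let $G_0$ be the first nonzero term of the Harder–Narasimhan filtration of $G$ such that
$$G_0=G\quad\text{or}\quad\mu_{\min}(G_0)>\mu_{\max}(G/G_0)+a.$$
Consecutive slopes inside $G_0$ differ by at most $a$, so $\mu_{\max}(G)\le\mu(G_0)+ra$.

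Each $\sigma\in H^0(\mathcal A_k(a))$ acts by a map $G(-a)\to G$. This map sends $G_0(-a)$ into $G_0$, because $\operatorname{Hom}(G_0(-a),G/G_0)=0$ by (F1).

Over $\{x_i\ne0\}$, the elements $\sigma/x_i^a$ generate $\mathcal A|_Z$ as a $k$-algebra. Indeed, they generate it as an $\mathcal O_Z$-module, and they include the affine coordinates $y/x_i=yx_i^{a-1}/x_i^a$. Hence $G_0=f_*M_0$ for a submodule $M_0\subset M$, and $\mu(G_0)=\mu(M_0)\le c$. $\blacksquare$

Write the fixed polynomial of Theorem 1 as $P=rp$, where $p$ has leading term $t^d/d!$. For a module $M$ of dimension $\le d$, let $r_M\ge0$ be the coefficient of $t^d/d!$ in $P_M$, and put
$$\theta(M)=P_M-r_M\,p.$$
This is additive in exact sequences.

Call $M$ *admissible* if $r_M\le r$ and $\theta(M')\le0$ for all submodules $M'\subset M$, including $M$ itself. A nonzero module of dimension $<d$ has $\theta>0$, so nonzero admissible modules are pure of dimension $d$. A module with polynomial $P$ is therefore semistable exactly when it is admissible.

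**Corollary 6.** *There is an $m_0$ such that, for every $m\ge m_0$, we have $p(m)>0$ and every admissible module $M$ on a geometric fibre satisfies*
$$h^0(M(m))\le r_M\,p(m).$$
*Equality holds if and only if $\theta(M)=0$, and in that case $M$ is $m_0$-regular.*

*Proof.* The case $M=0$ is trivial. Otherwise, the nonzero submodules of $M$ have slope at most the slope determined by $P$. Apply Lemma 5, and then Theorem 3 to the finitely many polynomials $p,2p,\dots,rp$. $\blacksquare$

## 5. Proof of Theorem 1(a)–(c)

### The Quot scheme and boundedness

For any $m$ with $P(m)\ge0$, let $V$ be free of rank $P(m)$. Consider Grothendieck's Quot scheme of $\mathcal O_X$-module quotients
$$q\colon V\otimes\mathcal A(-m)\to M$$
with polynomial $P$. The kernel of $q$ is a submodule exactly when the map $\ker q\otimes\mathcal A\to M$ vanishes. Since the universal quotient is flat and $X/S$ is projective, this condition defines a closed subscheme. By Lemma 4 that subscheme is $R$. So $R$ is projective over $S$.

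By Lemma 5 and Theorem 3(1), the modules in (a) are all $m$-regular for a single $m$. Each is therefore a fibre of the universal quotient over $R$. This proves (a).

### Charts

Let $\mathcal C_{P,m}$ be the stack of flat families of modules $M$ with polynomial $P$ such that, on each fibre, $M(m)$ has no higher cohomology and is generated over $\mathcal A$ by its sections. By (F3), it is open in the stack of all modules. On it, $\rho_*M(m)$ is locally free of rank $P(m)$ and commutes with base change.

An $\mathcal A$-linear map $V\otimes\mathcal A(-m)\to M$ is the same as a map $V\to\rho_*M(m)$. So the frame bundle of $\rho_*M(m)$ over $\mathcal C_{P,m}$ is the open subscheme $R^0\subset R$ where $M(m)$ has no higher cohomology and $V\to H^0(M(m))$ is bijective. That is,
$$\mathcal C_{P,m}=[R^0/\mathrm{GL}(V)].\tag{5}$$
As $P$ and $m$ vary, these open substacks cover the stack of all modules. This proves the first sentence of (b).

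### The semistable locus

Now take $m\ge m_0$ as in Corollary 6. Let $q$ be a geometric point of $R$, with quotient $M$. For a subspace $U\subset V_k$, let $M_U=q(U\otimes\mathcal A(-m))$. Consider the inequality of polynomials
$$p(m)\,P_{M_U}\ \ge\ (\dim U)\,p.\tag{$*$}$$

**Proposition 7.** *The inequality $(*)$ holds for all $U$ if and only if $M$ is semistable and $V_k\to H^0(M(m))$ is bijective. In that case, $M$ is stable if and only if $(*)$ is strict for all $0\ne U\ne V_k$.*

*Proof.* Suppose that $M$ is semistable and $V_k=H^0(M(m))$. Then $M_U$ is admissible, so Corollary 6 gives
$$\dim U\le h^0(M_U(m))\le r_{M_U}\,p(m).$$
If either inequality is strict, then $(*)$ is strict, by comparing coefficients of $t^d$. Otherwise $U=H^0(M_U(m))$ and $\theta(M_U)=0$, so $(*)$ is an equality. For stable $M$, this forces $U=0$ or $U=V_k$.

If $M$ is semistable but not stable, take $0\ne M'\subsetneq M$ with $\theta(M')=0$. By Corollary 6, $M'$ is $m$-regular. So $U=H^0(M'(m))$ has $M_U=M'$. This $U$ is nonzero and proper, and gives equality in $(*)$.

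Conversely, assume $(*)$ for all $U$, and suppose that $M$ is not semistable. (It need not be pure.) Since $M$ is noetherian, we can choose $M'$ maximal among its submodules with $\theta(M')>0$. Put $M''=M/M'$. By maximality and additivity, $M''$ is admissible, and $\theta(M'')=-\theta(M')<0$.

Corollary 6 now gives $h^0(M''(m))<r_{M''}\,p(m)$. So the kernel $U$ of $V_k\to H^0(M''(m))$ satisfies
$$\dim U>(r-r_{M''})\,p(m)=r_{M'}\,p(m).$$
But $M_U\subset M'$, so this contradicts $(*)$ in the coefficient of $t^d$. Hence $M$ is semistable.

Finally, the kernel $U$ of $V_k\to H^0(M(m))$ has $M_U=0$, so $U=0$ by $(*)$. Both spaces have dimension $P(m)$, so the map is bijective. $\blacksquare$

The sheaves $M/M_U$ are the fibres of one coherent sheaf parametrized by $R\times_S\coprod_u\operatorname{Gr}(u,V)$, because cokernels commute with base change. By (F3), the locus where $(*)$ fails is closed. So is the locus where it fails to be strict.

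Grassmannians are proper. Hence the two loci described in Proposition 7 are open subschemes $\mathcal Q^s\subset\mathcal Q$ of $R$. They lie in $R^0$, and every semistable module with polynomial $P$ lies in $\mathcal C_{P,m}$. So (5) shows that $\mathcal M^{ss}$ and $\mathcal M^s$ are open substacks, which completes (b).

For any $m$ as in (c), restricting (5) to these open substacks proves (c). $\blacksquare$

## 6. Proof of Theorem 1(d)

We use three general facts, valid over any algebraically closed field.

**(G1)** Let a reductive group act on a projective scheme with an ample linearization. The semistable locus has a projective good quotient, to which a power of the linearization descends as an ample bundle. Each fibre contains exactly one closed orbit. The stable locus is the preimage of an open subscheme, which is its geometric quotient, and the action on it is proper. A geometric quotient by a scheme-theoretically free action is a torsor. See [MFK, Thm. 1.10, Cor. 2.5, Prop. 0.9, Appendix to Ch. 1].

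**(G2)** A quotient $\alpha\colon V\otimes W\to Y$, viewed as a point of the Grassmannian with its Plücker linearization, is $\mathrm{SL}(V)$-semistable if and only if
$$\dim V\cdot\dim\alpha(U\otimes W)\ge\dim U\cdot\dim Y$$
for all $0\ne U\subsetneq V$. It is stable if and only if all these inequalities are strict. This is the Hilbert–Mumford criterion for Grassmannians; see [MFK, §4.4] and [Si, Prop. 1.14].

**(G3)** If a reductive group $\Gamma$ acts on a finitely generated $k$-algebra $B$, then $[\operatorname{Spec}B/\Gamma]\to\operatorname{Spec}B^\Gamma$ is an adequate moduli space, and a good one in characteristic zero [A1], [A2]. Adequate moduli spaces are universal for maps to algebraic spaces ([A1] for good ones, [AHR] in general). This is used only in (d)(4).

**(1)** Put $W=H^0(\mathcal A(l-m))$. Stratify the parameter space of pairs $(q,U)$ so that $M/M_U$ is flat. On each stratum, the formation of the image and kernel of $U\otimes\mathcal A(-m)\to M$ commutes with base change. By (F3), the following therefore hold for $l\gg0$.

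- The map $q\mapsto\big(V\otimes W\to H^0(M(l))\big)$ embeds $R$ in a Grassmannian, and the Plücker bundle restricts to $L_l$.
- For all $(q,U)$, the image of $U\otimes W$ is $H^0(M_U(l))$, and it has dimension $P_{M_U}(l)$.
- Each of the finitely many inequalities $(*)$, strict or not, can be tested at $t=l$.

The inequality in (G2) is now $r$ times $(*)$, evaluated at $l$. So $\mathcal Q$ and $\mathcal Q^s$ are the GIT semistable and stable loci of the projective scheme $R$. The rest of (1) is (G1).

**(2)** The semistable modules with reduced polynomial $p$, together with $0$, form an abelian category closed under extensions, because $\theta$ is additive. Lengths in this category are bounded by multiplicities, and its simple objects are the stable modules.

Write $\operatorname{gr}M$ for the sum of the Jordan–Hölder factors of $M$. By definition, $M$ is polystable if $M\cong\operatorname{gr}M$, and two modules are S-equivalent if their $\operatorname{gr}$'s are isomorphic. By (c), the orbits in $\mathcal Q$ are the isomorphism classes.

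Let $M'\subset M$ be a subobject. The module $M'[z]+zM[z]\subset M[z]$ is flat over $k[z]$. Its fibre is $M$ for $z\ne0$ and $M'\oplus M/M'$ for $z=0$. This family lifts to $\mathcal Q$, since vector bundles on $\mathbb A^1$ are trivial. Iterating, we see that the orbit closure of $M$ contains $\operatorname{gr}M$.

Now let $M=\bigoplus N_i^{n_i}$, with the $N_i$ stable and pairwise non-isomorphic. Let $M_0$ lie in its orbit closure in $\mathcal Q$. Present $N_i$ by finite sums of modules $\mathcal A(-j)$ with $j\ge m$. This exhibits $\operatorname{Hom}(N_i,-)$ as the fibrewise kernel of a map of vector bundles on $\mathcal Q$. Hence
$$\dim\operatorname{Hom}(N_i,M_0)\ge n_i.$$
So the socle of $M_0$ contains a copy of $M$. Since the Hilbert polynomials agree, $M_0\cong M$.

Thus the closed orbits are exactly the polystable ones, and (2) follows from (G1).

**(3)** A stable module has endomorphism algebra $k$, by Schur's lemma. So its automorphism group scheme is $\mathbb G_m$. Hence $\mathrm{PGL}(V)$ acts on $\mathcal Q^s$ with trivial stabilizer schemes, and the action is proper by (G1).

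The map $\mathrm{PGL}(V)\times\mathcal Q^s\to\mathcal Q^s\times\mathcal Q^s$ is therefore a proper monomorphism, that is, a closed immersion. So the action is free, and $\mathcal Q^s\to\mathbf M^s$ is a $\mathrm{PGL}(V)$-torsor. It follows that $[\mathcal Q^s/\mathrm{GL}(V)]\to\mathbf M^s$ is a $\mathbb G_m$-gerbe.

**(4)** Scalars act trivially on $\mathcal Q$. So, locally on $\mathbf M$, the map $\psi$ has the form
$$[\operatorname{Spec}B/\mathrm{GL}(V)]\to\operatorname{Spec}B^{\mathrm{GL}(V)}.$$
Apply (G3). This completes the proof of Theorem 1. $\blacksquare$

## 7. Two qualifications to the original statement

The last theorem of [Ni, §6] also asserts that $\psi_*$ is exact in every characteristic, and that $\mathcal M^{ss}$ has no coarse moduli space. The overview of [Ni] restricts the second assertion to the case where strictly semistable sheaves exist.

Neither holds in that generality. Take $\mathcal X=\mathbb P^1$, $\mathcal E=\mathcal O$ and $P=2t+2$. The only semistable sheaf is $\mathcal O^2$. It is rigid and strictly semistable, so $\mathcal M^{ss}=B\mathrm{GL}_2$. This stack has coarse space $\operatorname{Spec}k$, and taking $\mathrm{GL}_2$-invariants is not exact in positive characteristic.

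The correct form of the first assertion is Theorem 1(d)(4). For the second, universality shows that a coarse moduli space must equal $\mathbf M$. By Theorem 1(d)(2), one therefore exists exactly when every semistable sheaf with polynomial $P$ is polystable.
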